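\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\title{Frieze's $\zeta(3)$ under Haar conjugation:\\
the sharp rate and the exact spectral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph the weights
$\exp(-s|H_{ij}|^2/\sigma_d^2)$, where $H$ is a Haar unitary conjugate of a
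deterministic real diagonal $d\times d$ matrix and
$\sigma_d^2=\E|H_{12}|^2$. Let $\eta_d$ be the sum of the fourth powers of the
eigenvalues, after they are centered and scaled to unit Euclidean norm. We prove
that the expected minimum spanning tree weight at $s=1$ tends to $\zeta(3)$ if and
only if $(\log d)^2\eta_d\to0$. Under this condition the normalized weight
converges to the Avram--Bertsimas constant for every $s>0$, and the first
correction to its mean is an explicit multiple of $(\log d)^2(\eta_d-2/d)$.
At $s=1$ the multiple is $3\zeta(4)-\frac52\zeta(3)$. For bounded standardized
spectra, the known error bound $d^{-1/40}(\log d)^{2s}$ is thereby replaced by
the optimal bound $(\log d)^2/d$, and the mean at $s=1$ is determined up to
$o(1/d)$.
\end{abstract}

\par\smallskip
\noindent\textbf{MSC2020 subject classifications.} Primary 60C05; secondary 05C80, 60B20.

\section{Introduction and main results}
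We determine which spectra preserve the classical minimum spanning tree (MST)
constants under Haar conjugation, and how fast these constants are approached.
Both answers depend on the spectrum only through its fourth moment.

For independent uniform edge weights, the expected MST weight tends to $\zeta(3)$
by a theorem of Frieze \cite{Frieze}. Avram and Bertsimas \cite{AB} treated powers
of the weights, and Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS} found
the next two terms in Frieze's law. Spanning trees weighted by the entries of a
Haar-conjugated matrix were studied by Chambrion and Mendico \cite{CM} in
connection with quantum control. Vecer \cite[Theorem~1]{Vecer} then proved that
the constants of Frieze and Avram--Bertsimas persist in this model, with error
$O(d^{-1/40}(\log d)^{2s})$, when the standardized spectrum is bounded. We know
of no stronger earlier estimate.

This paper has three results.
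\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \textbf{The sharp rate.} We compute the leading difference between the Haar
and independent means, without a boundedness assumption
(Theorem~\ref{thm:rate}).
\item \textbf{The exact spectral condition.} We give a necessary and sufficient
condition for Frieze's law. It also yields convergence in $L^1$, which answers a
question in \cite[Section~9]{Vecer} (Theorem~\ref{thm:iff}).
\item \textbf{The reciprocal weights.} We obtain the corresponding correction for
the weights $|H_{ij}|^{-1}$ (Corollary~\ref{cor:reciprocal}).
\end{enumerate}

\subsection{The models and edge weights}
Let $\lambda_1,\dots,\lambda_d$ be real numbers, not all equal, with mean
$\bar\lambda$. They may depend on $d$. Put
\[
 a_k=\frac{\lambda_k-\bar\lambda}{(\sum_j(\lambda_j-\bar\lambda)^2)^{1/2}},\qquad
 L=\log d,\qquad \eta=\sum_ka_k^4,\qquad \theta=L^2\eta,\qquad
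 \chi=\eta-\frac2d .
\]
Then $1/d\le\eta\le1$ and $|\chi|\le\eta$. In particular $\theta\ge L^2/d$, so
small $\theta$ forces large $d$. The number $m_4=d\eta$ is the fourth moment of
the standardized spectrum, and $d\chi=m_4-2$ is its fourth free cumulant. The
hypothesis of \cite{Vecer} is $\max_k|a_k|\le K/\sqrt d$, which implies
$m_4\le K^2$.

Let $A=\diag(a_k)$, let $U$ be Haar distributed on $U(d)$, and set
\[
 H=\sqrt{d^2-1}\,U^*AU,\qquad X_{ij}=|H_{ij}|^2\quad(i\ne j).
\]
Off the diagonal, $H$ is $U^*\diag(\lambda_k)U$ rescaled so that $\E X_{ij}=1$.
With the minimum taken over spanning trees on $[d]=\{1,\dots,d\}$, define
\[
 \mathcal S_d(s)=d^{s-1}\min_T\sum_{e\in T}e^{-sX_e},\qquad
 \mathcal C_d(s)=\E\mathcal S_d(s).
\]
The superscript iid indicates that the $X_e$ are replaced by independent mean-one
exponentials, so that the $e^{-X_e}$ are independent and uniform.

Let $\rho=\rho(t)$ be the largest solution of $1-\rho=e^{-t\rho}$, and put
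\[
 c_k(t)=\frac{k^{k-2}}{k!}t^{k-1}e^{-kt},\qquad c(t)=\sum_{k\ge1}c_k(t),\qquad
 \mathcal C(s)=s\int_0^\infty c(t)t^{s-1}\,dt .
\]
This is the Avram--Bertsimas constant, and $\mathcal C(1)=\zeta(3)$. We use the
following standard facts \cite[Chapter~5]{JLR}: $\rho$ is Lipschitz,
$\sum_kkc_k=1-\rho\le e^{1-t}$, $kc_k\le Ck^{-3/2}$, and $c'=-(1-\rho^2)/2$.
Writing $\ell=\log(d/t)$, define
\begin{equation}\label{eq:Xi}
 \Xi_L(t)=\frac{t^2}2\rho^2(1-\rho)\,\ell^2-\frac t4(1-\rho^2)(\ell^2-2\ell),\qquad
 \mathcal B_L(s)=s\int_0^\infty\Xi_L(t)t^{s-1}\,dt .
\end{equation}
Thus $\mathcal B_L(s)$ is a quadratic polynomial in $L$. Its leading coefficient is
\begin{equation}\label{eq:B}
 \mathcal B(s)=\frac s2\left(\int_0^\infty t^{s+1}\rho^2(1-\rho)\,dt-\mathcal C(s)\right).
\end{equation}
Constants $c,C>0$ may change from line to line and depend only on the indicated
parameters. Matrix norms without a subscript are operator norms, and $\|\cdot\|_q$
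is the $L^q$ norm.

\begin{theorem}[Sharp rate]\label{thm:rate}
For every $s_0>0$ there is $\theta_0>0$ such that, for every spectrum with
$\theta\le\theta_0$ and all $0<s\le s_0$,
\begin{align}
 \mathcal C_d(s)&=\mathcal C_d^{\iid}(s)+\chi\,\mathcal B_L(s)
   +O_{s_0}(\theta^{1.01}),\label{eq:main1}\\
 \mathcal C_d(s)&=\mathcal C(s)+\mathcal B(s)L^2\chi
   +O_{s_0}(L\eta+\theta^{1.01}).\label{eq:main2}
\end{align}
In particular $|\mathcal C_d(s)-\mathcal C(s)|\le C_{s_0}\theta$. Moreover,
$\mathcal B(1)=3\zeta(4)-\frac52\zeta(3)\approx0.2418$.
\end{theorem}

\paragraph*{Proof outline}
Lemma~\ref{lem:signed} shows that each centered edge indicator in a product
contributes a small factor. Exchanging Haar edges for independent ones vertex by
vertex, we find that only single edges and pairs of adjacent edges matter. They
give the two terms of $\Xi_L$ (Theorem~\ref{thm:components}). The integration
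over thresholds is done in Section~\ref{sec:weights}.

\medskip
By \cite[Theorem~1]{CFIJS},
$\mathcal C_d^{\iid}(1)=\zeta(3)+c_*/d+O(d^{-4/3})$ with $c_*=0.03849\ldots$.
If $m_4$ is bounded, and so in particular under the hypothesis of \cite{Vecer},
it follows that
\[
 \mathcal C_d(1)=\zeta(3)+\frac{(m_4-2)\mathcal B_L(1)+c_*}{d}+o(1/d).
\]
The rate $(\log d)^2/d$ is therefore attained whenever $m_4$ stays away from $2$.
An example is $\lambda_k=k$, for which $m_4\to9/5$.

\subsection{The exact spectral condition}
\begin{theorem}[Necessary and sufficient condition]\label{thm:iff}
For any sequence of nonconstant spectra, the following are equivalent as
$d\to\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $(\log d)^2\eta\to0$.
\item $\mathcal S_d(s)\to\mathcal C(s)$ in $L^1$ for every $s>0$.
\item $\mathcal C_d(1)\to\zeta(3)$.
\end{enumerate}
In fact there is an absolute $c>0$ such that every sequence of spectra satisfies
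\begin{equation}\label{eq:lower}
 \mathcal C_d(1)\ge\zeta(3)+c\min(\theta,1)-o(1).
\end{equation}
\end{theorem}

\paragraph*{Proof outline}
Sufficiency follows from Lemmas~\ref{lem:first} and~\ref{lem:tail}. For bounded
$\theta$, small components are at least as frequent as in an inhomogeneous random
graph with a positive semidefinite kernel. Section~\ref{sec:necessity} compares
this kernel with one of rank one, whose MST constant is an explicit series.

\medskip
For a projection of rank $r\le d/2$, Frieze's law thus holds exactly when
$r/(\log d)^2\to\infty$. For $\lambda_k=k^{-\alpha}$ with $\alpha>0$, it holds
exactly when $\alpha<1/2$. At $\alpha=1/2$ we have $\eta\to0$, so any fixed set of
entries is asymptotically independent Gaussian \cite[Proposition~2]{CM}. The law
nevertheless fails, because $\theta\to\zeta(2)$.

\subsection{Reciprocal edge weights}
Put $\mathcal M_d=d^{-1}\sqrt L\,\E\min_T\sum_{e\in T}X_e^{-1/2}$. For bounded
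standardized spectra, \cite[Theorem~2]{Vecer} gives
$\mathcal M_d-\mathcal M_d^{\iid}=O(d^{-1/40})$.

\begin{corollary}\label{cor:reciprocal}
If $\theta$ is below an absolute constant, then
\[
 \mathcal M_d-\mathcal M_d^{\iid}=\frac{1-\zeta(3)}2\,L\chi+O(\eta+\theta^{1.01}).
\]
\end{corollary}

\subsection{Organization of the proof}
Section~\ref{sec:moments} contains the moment estimates, and
Section~\ref{sec:components} compares expected component counts.
Section~\ref{sec:weights} proves Theorem~\ref{thm:rate} and
Corollary~\ref{cor:reciprocal}. Section~\ref{sec:necessity} proves
Theorem~\ref{thm:iff}.

As in \cite{AB,Janson,Vecer}, we integrate the number of components of a threshold
graph, and we take the one-row Dirichlet law from \cite{Vecer}. We do not
enumerate components for the upper bound, so the size cutoff that limits the
exponent in \cite{Vecer} does not arise. Instead we use Lindeberg's replacement
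method. Exposing one vertex at a time is a standard device for random geometric
graphs \cite{BBN,LMSY}. In that setting, moments of centered edge indicators are
estimated in \cite{BB}, and \cite{DMSWX} expands the law of a new row in these
moments. The latent vectors there are independent. Ours are orthogonal, and the
last columns of $U$ are nearly determined by the others, so they need a separate
argument. Lemma~\ref{lem:good} is a quantitative form of the stability of the
giant component \cite{LM,BJR}. Lemma~\ref{lem:psd} uses the interpolation method
\cite{BGT}, with the positivity property of connectivity noted by Salez
\cite{Salez}.

\section{Conditional block distributions and centered edge moments}\label{sec:moments}
For $0<t<d$ put
\[
 p=t/d,\qquad \bar t=\max(t,1),\qquad I_e=\mathbf 1\{X_e>\ell\},\qquad
 Y_e=I_e-p,\qquad Y_F=\prod_{e\in F}Y_e .
\]
The threshold graph $\mathcal G(t)$ consists of the edges with $I_e=1$. If
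$\kappa_d(t)$ is its number of components, Kruskal's algorithm gives
\begin{equation}\label{eq:kruskal}
 \mathcal S_d(s)=s\int_0^d\frac{\kappa_d(t)-1}{d}\,t^{s-1}\,dt .
\end{equation}

For $B\subset[d]$ with $|B|=n$, let $\F_B$ be generated by the columns of $U$
\emph{outside} $B$. For $S$ disjoint from $B$, define
\[
 \Id+E_S=\frac1nH_{SB}H_{SB}^*,\qquad
 \delta_S=L\|E_S\|+\frac L{\sqrt n},\qquad \eps_n=L\sqrt{\eta+1/n}.
\]
Given $\F_B$, the columns in $B$ form a Haar basis of a known subspace. Hence
$E_S$ is $\F_B$-measurable, and $H_{SB}$ is distributed as $(n(\Id+E_S))^{1/2}$
times $|S|$ rows of a Haar matrix in $U(n)$. In particular, for $i\notin B$ and
$j\in B$, with $E_i=E_{\{i\}}$,
\begin{equation}\label{eq:row}
 \Prob(X_{ij}>x\mid\F_B)=\left(1-\frac{x}{n(1+E_i)}\right)_+^{n-1}.
\end{equation}
The probability that two given entries of this row both exceed $x$ is the same
expression at $2x$. Write $E_*$ for $E_1$ when $B=[d]\setminus\{1\}$.

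\begin{lemma}\label{lem:row}
One has $\E E_*=0$, $\E E_*^2=\eta-1/d+O(\eta/d)$ and $\|E_*\|_4\le C\sqrt\eta$.
For all disjoint $S,B$,
\begin{equation}\label{eq:gram}
 \Prob(\|E_S\|>y)\le C^{|S|}\exp(-cLy/\eps_n),\qquad 0\le y\le1 .
\end{equation}
If $\eps_n$ is below an absolute constant and $L/2\le\ell\le3L$, then
\begin{gather}
 \E Y_{12}=p\chi(\ell^2/2-\ell)+O(p\theta^{3/2}),\qquad
 \E Y_{12}Y_{13}=p^2\chi\ell^2+O(p^2\theta^{3/2}),\label{eq:two}\\
 \|\E[Y_{ij}\mid\F_{B\cup\{i\}}]\|_2\le Cp\eps_n^2\qquad(i\notin B,\ j\in B).
 \label{eq:free-edge}
\end{gather}
\end{lemma}
\begin{proof}
If $P$ is uniform on the simplex with $N$ coordinates and $\sum f_k=0$, then
\begin{equation}\label{eq:dirichlet}
 \Bigl\|\sum f_kP_k\Bigr\|_q\le Cq\Bigl(\sum f_k^2\Bigr)^{1/2}\big/N,\qquad q\ge1.
\end{equation}
To see this, multiply by an independent gamma variable of shape $N$ and apply
Bernstein's inequality to the resulting sum of exponentials. With
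$P_k=|U_{k1}|^2$ we have
\[
 1+E_*=(d+1)\Bigl[\sum a_k^2P_k-\Bigl(\sum a_kP_k\Bigr)^2\Bigr].
\]
The Dirichlet moments give $\E E_*=0$ and
\[
 \E\Bigl(\sum a_k^2P_k\Bigr)^2=\frac{1+\eta}{d(d+1)},\qquad
 \E\Bigl(\sum a_k^2P_k\Bigr)\Bigl(\sum a_kP_k\Bigr)^2=\frac{1+2\eta}{d(d+1)(d+2)}.
\]
Together with \eqref{eq:dirichlet}, these prove the moment statements and the
bound $\Prob(|E_*|>y)\le Ce^{-cy/\sqrt\eta}$ for $y\le1$. By unitary invariance,
each unit vector $v$ gives $1+v^*E_Sv$ the law of $n^{-1}\sum_{j\in B}X_{1j}$,
where $1\notin B$. This is $1+E_*$ times $(d-1)/n$ times a sum of $n$ Dirichlet
coordinates. Apply \eqref{eq:dirichlet} to that sum and take a $1/4$-net of at
most $9^{2|S|}$ vectors $v$. This proves \eqref{eq:gram}.

For $x\le6L$ and $|E_i|\le1/2$, expanding the logarithm in \eqref{eq:row} gives
\begin{equation}\label{eq:row-expansion}
 e^x\Prob(X_{ij}>x\mid\F_B)=1+xE_i+\Bigl(\frac{x^2}2-x\Bigr)\Bigl(E_i^2-\frac1n\Bigr)
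 +O(\delta_i^3e^{C\delta_i}).
\end{equation}
The event $|E_i|>1/2$ has probability at most $Cd^{-c/\eps_n}$ and is negligible.
Taking $n=d-1$ yields $e^x\Prob(X_{12}>x)=1+\chi(x^2/2-x)+O(\theta^{3/2})$.
The choices $x=\ell$ and $x=2\ell$ prove \eqref{eq:two}.

By \eqref{eq:row-expansion}, $\E[Y_{ij}\mid\F_B]$ is within $Cp\eps_n^2$ of
$p\ell E_i$ in $L^2$. Exchangeability shows that $E_i$ has the same conditional
mean given $\F_{B\cup\{i\}}$ as $\bar X-1$, where $\bar X$ is the average of $X_e$
over the edges inside $B\cup\{i\}$. The row law gives
$\E X_{12}^2=2\E X_{12}X_{13}=2(1+\E E_*^2)(d-1)/d$. Hence $\Var X_{12}\le C$ and
$|\Cov(X_{12},X_{13})|\le C\eta$. Also
$\sum_{i\ne j}X_{ij}=d^2-1-\sum_iH_{ii}^2$ has variance $O(d^2)$, by
\eqref{eq:dirichlet}. Expanding this variance gives
$\Cov(X_{12},X_{34})\le C\eta/d$. Therefore $\Var\bar X\le C(n^{-2}+\eta/n)$, and
\eqref{eq:free-edge} follows.
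\end{proof}

For the rest of this section, $\eps=\eps_n$ is below a sufficiently small absolute
constant and $L/2\le\ell\le3L$.

\begin{lemma}[Centered edge moments]\label{lem:signed}
Let $F$ be a set of $f$ edges between $B$ and its complement, with
$1\le f\le\eps^{-1/5}$. Let $S$ be the set of their endpoints outside $B$. On the
event $\|E_S\|\le1/2$,
\begin{equation}\label{eq:signed-pointwise}
 |\E[Y_F\mid\F_B]|\le(Cf^3p\,\delta_S)^f\exp(Cf^3\delta_S).
\end{equation}
Moreover, $\|\E[Y_F\mid\F_B]\|_2\le(Cf^4p\eps)^f$.
\end{lemma}
\begin{proof}
Let $W$ be the set of endpoints in $B$. Put $r=|S|$, $k=|W|$, $E=E_S$ and
$\delta=\delta_S$. An $r\times k$ corner $M$ of a Haar matrix in $U(n)$,
$n\ge r+k$, has density
\[
 \pi^{-rk}\prod_{a\le k,\,b\le r}(n+1-a-b)\,\det(\Id-M^*M)^{n-r-k}
\]
on $\|M\|<1$; see \cite{Collins}. Let $D$ be the conditional density of
$Z=H_{SW}$ with respect to the standard complex Gaussian law $\mu$. Where $D>0$,
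\begin{multline}\label{eq:density}
 \log D=\sum_{a\le k,\,b\le r}\log\Bigl(1-\frac{a+b-1}n\Bigr)-k\tr\log(\Id+E)
 +\tr Z^*Z\\
 -\Bigl(1-\frac{r+k}n\Bigr)\sum_{h\ge1}\frac{\tr(Z^*(\Id+E)^{-1}Z)^h}{h\,n^{h-1}} .
\end{multline}
Let $\mathcal D$ be the set where every entry satisfies $|z|^2\le8fL$. By
\eqref{eq:row}, its complement has conditional probability at most $f^2d^{-5f}$.
Replace $Y_e$ by $Y_e'=I_e-p'$, where $p'=\mu(I_e=1\mid\mathcal D)$, so that
$0\le p-p'\le d^{-8f}$. Since $p\delta\ge d^{-7/2}$, it suffices to bound
$\int_{\mathcal D}Y_F'D\,d\mu$. Note that $\int|Y'_F|\,d\mu\le(2p)^f$ and that
$\tr Z^*Z\le8f^3L$ on $\mathcal D$.

Define $D_\xi$ by replacing $E$ with $\xi E$, and $1/n$ with $\xi^2/n$, in
\eqref{eq:density}. Then $D_0=1$. For a small absolute $c_0$, inspection of the
terms shows that $\log D_\xi$ is analytic and bounded by $1$ on $\mathcal D$ for
complex $|\xi|\le c_0/(f^3\delta)$.

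The coefficient of $\xi^q$ in $\log D_\xi$ is a polynomial in $Z,\bar Z$ of degree
at most $q$ in $Z$. Indeed, the term $h=1$ has order at least one after
cancellation with $\tr Z^*Z$, and a term $h\ge2$ has order at least $2h-2\ge h$.
The coefficients of $D_\xi$ inherit this property. If $q<f$, each monomial in the
coefficient of $\xi^q$ therefore omits some variable $z_e$ with $e\in F$. Its
integral against $Y'_F$ on $\mathcal D$ is zero: by rotation invariance if it
contains $\bar z_e$, and by the choice of $p'$ otherwise.

If $f^3\delta\le c_0/2$, we may thus subtract from $D=D_1$ its Taylor polynomial
of degree $f-1$ in $\xi$. Cauchy's estimate bounds the difference by
$2e(f^3\delta/c_0)^f$. If $f^3\delta>c_0/2$, discard the terms $h\ge2$ in
\eqref{eq:density} to get $D\le\exp(Cf^3\delta)$ on $\mathcal D$. In both cases
\eqref{eq:signed-pointwise} follows.

By \eqref{eq:gram}, $\delta\mathbf 1\{\|E\|\le1/2\}$ is stochastically dominated
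by $C\eps(f+\mathsf e)$, with $\mathsf e$ a mean-one exponential. Also
$\Prob(\|E\|>1/2)\le C^fd^{-c/\eps}\le(p\eps)^{2f}$. Since $f^3\eps$ is small,
these facts give the $L^2$ bound.
\end{proof}

We identify a function on $\{0,1\}^{\mathcal E}$ with its multilinear extension to
$[0,1]^{\mathcal E}$. Its value at $x$ is then its mean under independent
Bernoulli$(x_e)$ variables. Write $\partial_F$ for the mixed derivative in the
coordinates of $F$, and $\mathbf p$ for the point with all coordinates $p$.

\begin{lemma}[Expansion at one or two vertices]\label{lem:expansion}
Let $W\subset B$ with $|W|\le2$. Let $\mathcal E$ and $F_0$ be disjoint sets of
edges from $W$ to the complement of $B$, with $f_0=|F_0|\le2$. Let
$h\in\{1,2,3\}$, and let $\phi$ be multilinear on $[0,1]^{\mathcal E}$ with
$\F_B$-measurable coefficients. Suppose that $|\partial_F\phi|\le2^{|F|}$ for
$|F|\ge h$ and that $\bar t\le\eps^{-1/10}$. Then
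\[
 \E[Y_{F_0}\phi(I)]=\sum_{F\subset\mathcal E,\ |F|<h}
 \E[Y_{F_0\cup F}\,\partial_F\phi(\mathbf p)]+O(p^{f_0}\bar t^{\,h}\eps^{f_0+h}).
\]
\end{lemma}
\begin{proof}
Apply Taylor's formula along the segment from $\mathbf p$ to $I$, with remainder
of order $r=\lfloor\eps^{-1/5}\rfloor-2$. By Lemma~\ref{lem:signed}, the terms of
order $f\in[h,r)$ contribute at most
\[
 \frac{(4d)^f}{f!}\bigl(C(f+2)^4p\eps\bigr)^{f+f_0}
 \le(p\eps)^{f_0}f^8(Ctf^3\eps)^f .
\]
As $tf^3\eps\le\eps^{3/10}$, their sum has the stated order. For the remainder,
use $|Y_e|\le Y_e+2p$. Expanding the product and using Lemma~\ref{lem:signed}
gives $\E|Y_F|\le(3p)^{|F|}$ for $|F|\le r+2$. The remainder is therefore at most
$Cp^{f_0}(Ct)^r/r!\le Cp^{f_0}\eps^5$.
\end{proof}

\section{Second-order universality of expected component counts}\label{sec:components}
\begin{theorem}\label{thm:components}
If $\theta$ is below an absolute constant and $d^{-2}\le t\le\theta^{-1/1000}$, then
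\[
 \frac{\E\kappa_d(t)-\E\kappa_d^{\iid}(t)}d=\chi\,\Xi_L(t)+O(\bar t^{\,3}\theta^{81/80}).
\]
\end{theorem}

We assume these hypotheses throughout the section. Put
\[
 m=\lceil L^2\theta^{-1/40}\rceil,\qquad N=d-m,\qquad
 \gamma=\theta^{1/20},\qquad J=\lceil\gamma^{-4}\rceil .
\]
Since $L^2\le d\theta$, we have $m\le2d\theta^{39/40}$ and $d\ge\gamma^{-20}$. For
$n\ge m$ we have $\eps_n\le2\theta^{1/80}$, so Lemma~\ref{lem:expansion} applies.

For $V\subset[d]$, let $I^V$ have coordinates $I_e$ for $e\subset V$ and $p$ for
all other edges. Let $G^{(j)}$ agree with $\mathcal G(t)$ inside $[j]$ and have
independent edges of probability $p$ elsewhere. Thus
$\E\phi(G^{(j)})=\E\phi(I^{[j]})$. The graph $G^{(0)}$ is the Erd\H{o}s--R\'enyi
graph $G(d,p)$, and $G^{(d)}=\mathcal G(t)$. The distance between two graphs is
the number of edges in which they differ.

\begin{lemma}[First-order comparison]\label{lem:first}
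If $\phi$ is $1$-Lipschitz for this distance, then for $0\le j\le d$,
\[
 |\E\phi(G^{(j)})-\E\phi(G^{(0)})|\le C\bar t\,d\sqrt\theta .
\]
\end{lemma}
\begin{proof}
For $i\le N$, apply Lemma~\ref{lem:expansion} with $W=\{i\}$,
$B=\{i,\dots,d\}$, $F_0=\emptyset$ and $h=1$. The step from $G^{(i-1)}$ to
$G^{(i)}$ costs $C\bar t\eps_{d-i+1}$. Each of the last $m$ steps costs $C\bar t$,
because $\E I_e\le2p$. Finally $m+\sum_{n\le d}\eps_n\le4d\sqrt\theta$.
\end{proof}

Call a component \emph{large} if it has at least $J$ vertices. Call a graph
\emph{good} if its largest component has at least $(\rho-C_0\gamma)d$ vertices and
its large components contain at most $(\rho+C_0\gamma)d$ vertices in total.

\begin{lemma}[The giant component]\label{lem:good}
For a suitable absolute $C_0$ and every $j$, deleting a fixed set of at most
$2d\sqrt\theta$ vertices from $G^{(j)}$ leaves a good graph with probability at
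least $1-C\gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of graphs all of whose neighbours within distance
$\gamma^5d$ are good. We first show that $\Prob(G^{(0)}\notin\mathcal A)\le C\gamma$.

The number $M$ of vertices in large components changes by at most $2J$ when an
edge is changed. The usual coupling with a Poisson branching process gives
\[
 \E M(G^{(0)})/d=1-\sum_{k<J}kc_k(t)+O(J^2\bar t^{\,2}/d)=\rho+O(\gamma).
\]
The Efron--Stein inequality gives $\Var M(G^{(0)})\le CJ^2\bar td$. Hence, with
probability $1-O(\gamma)$, we have $M=(\rho+O(\gamma))d$ for all graphs within
distance $\gamma^5d$ of $G^{(0)}$. This suffices if $t\le1$, since then $\rho=0$.

For $t>1$, realize $G^{(0)}\supset G_1\cup G_2$ with independent
$G_1=G(d,(t-\gamma)/d)$ and $G_2=G(d,\gamma/d)$. With probability $1-O(\gamma)$,
the graph $G_1$ has at most $td$ edges and $M(G_1)\ge(\rho-C\gamma)d$. Condition on
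such a $G_1$. Choose a set $D$ of at most $\gamma^5d$ of its edges, and split the
large components of $G_1-D$ into two groups, each with at least $\gamma d$
vertices. There are at most $\exp(C\gamma^5d\log(1/\gamma))\,2^{\gamma^4d}$
choices. For each, the probability that at most $\gamma^5d$ edges of $G_2$ join
the groups is at most $e^{-c\gamma^3d}$. So with probability $1-O(\gamma)$ this
happens for no choice. If $G'$ is within distance $\gamma^5d$ of $G^{(0)}$, take
$D=G_1\setminus G'$. Every split is then crossed by an edge of $G'$. Hence one
component of $G'$ contains all but $3\gamma d$ of the
$M(G_1-D)\ge(\rho-C\gamma)d$ vertices in large components. This proves the claim.

Apply Lemma~\ref{lem:first} to
$\phi=\min(\operatorname{dist}(\cdot,\mathcal A),\gamma^5d/2)$. It gives
$\E\phi(G^{(j)})\le C\gamma^6d$, so $G^{(j)}$ is within $\gamma^5d/2$ of
$\mathcal A$ with probability $1-O(\gamma)$. The expected number of edges at the
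deleted vertices is at most $C\bar t\gamma^{10}d$. Markov's inequality completes
the proof.
\end{proof}

In a good graph, the largest component has $(\rho+O(\gamma))d$ vertices and every
other component has $O(\gamma d)$. Suppose such a graph has $(1-O(\gamma))d$
vertices, and attach new vertices by independent edges of probability $p$. Since
$1-e^{-t\rho}=\rho$, the following hold up to errors $O(\bar t^{\,2}\gamma)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(G\arabic{enumi})}
\item A new vertex meets the largest component with probability $\rho$.
\item Two given new vertices are adjacent, or meet a common component other than
the largest, with probability zero.
\item A new vertex meets $\rho+t(1-\rho)$ components on average.
\end{enumerate}

Write $\kappa$ for the number of components of a graph.

\begin{lemma}[One replacement]\label{lem:step}
For $j\le N$ and $\eps=\eps_{d-j+1}$,
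\begin{multline*}
 \E\kappa(G^{(j)})-\E\kappa(G^{(j-1)})=-(j-1)(1-\rho^2)\,\E Y_{12}
 +3\binom{j-1}2\rho^2(1-\rho)\,\E Y_{12}Y_{13}\\
 +O\bigl(\bar t^{\,3}(\eps^3+\eps^2\gamma^{1/2})\bigr).
\end{multline*}
\end{lemma}
\begin{proof}
Put $V=[j-1]$ and $R=\{j+1,\dots,d\}$. We use Lemma~\ref{lem:expansion} three
times, always with $B=W\cup R$. On graphs, with connections evaluated after
removing the differentiated edges,
\begin{equation}\label{eq:derivatives}
 \partial_{xy}\kappa=-\mathbf 1\{x\not\leftrightarrow y\},\qquad
 \partial_{xy}\partial_{xz}\kappa=\mathbf 1\{y\leftrightarrow z,\ x\not\leftrightarrow y\}.
\end{equation}
The derivative bounds needed in Lemma~\ref{lem:expansion} therefore hold.

First take $W=\{j\}$, $F_0=\emptyset$ and $h=3$. The difference to be estimated is
\begin{equation}\label{eq:step1}
 \sum_{i\in V}\E[Y_{ij}\,\partial_{ij}\kappa(I^V)]
 +\sum_{\{i,l\}\subset V}\E[Y_{ij}Y_{lj}\,\partial_{ij}\partial_{lj}\kappa(I^V)]
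 +O(\bar t^{\,3}\eps^3).
\end{equation}
Next take $W=\{i\}$, $F_0=\{ij\}$ and $h=2$. With $V_i=V\setminus\{i\}$, a term of
the first sum equals
\begin{equation}\label{eq:step2}
 \E[Y_{ij}\,\partial_{ij}\kappa(I^{V_i})]
 +\sum_{l\in V_i}\E[Y_{ij}Y_{il}\,\partial_{ij}\partial_{il}\kappa(I^{V_i})]
 +O(p\bar t^{\,2}\eps^3).
\end{equation}

In total there are $3\binom{j-1}2$ terms with two edges. Each has the form
$\E[Y_{xy}Y_{xz}\psi(I^{V'})]$, where $\psi=\partial_{xy}\partial_{xz}\kappa$. The
set $V'\subset[j]\setminus\{x\}$ satisfies $V'\cup\{x,y,z\}=[j]$. If $y,z\in V'$,
replace $I_{yz}$ by $p$ in the argument of $\psi$. By Lemma~\ref{lem:signed} this
costs at most
\[
 \|\E[Y_{xy}Y_{xz}\mid\F_{\{x\}\cup R}]\|_2\,\|Y_{yz}\|_2
 \le Cp^2\eps^2\sqrt p\le Cp^2\bar t\eps^3 .
\]
Now apply Lemma~\ref{lem:expansion} with $W=\{y,z\}$, $F_0=\{xy,xz\}$ and $h=1$.
At a cost $O(p^2\bar t\eps^3)$, it replaces $V'$ by $V''=[j]\setminus\{x,y,z\}$.

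The variable $\psi(I^{V''})$ is the conditional probability of the second event
in \eqref{eq:derivatives} when $x,y,z$ are attached by independent edges to
$G^{(j)}-\{x,y,z\}$. Lemma~\ref{lem:good}, (G1) and (G2) show that it is within
$C\bar t^{\,2}\gamma$ of $\rho^2(1-\rho)$ in $L^1$. Being bounded, it is within
$C\bar t\gamma^{1/2}$ in $L^2$. It is also $\F_{\{y,z\}\cup R}$-measurable. The
Cauchy--Schwarz inequality and Lemma~\ref{lem:signed} now give
\[
 \E[Y_{xy}Y_{xz}\psi(I^{V''})]=\rho^2(1-\rho)\,\E Y_{12}Y_{13}
 +O(p^2\eps^2\bar t\gamma^{1/2}).
\]
In the same way, $\partial_{ij}\kappa(I^{V_i})$ is $\F_{\{i,j\}\cup R}$-measurable
and within $C\bar t\gamma^{1/2}$ of $-(1-\rho^2)$ in $L^2$. By
\eqref{eq:free-edge}, the first term of \eqref{eq:step2} is
$-(1-\rho^2)\E Y_{12}+O(p\eps^2\bar t\gamma^{1/2})$. Summing proves the lemma.
\end{proof}

\begin{lemma}[The last vertices]\label{lem:last}
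One has $|\E\kappa(G^{(d)})-\E\kappa(G^{(N)})|\le Cm\bar t^{\,2}\gamma$.
\end{lemma}
\begin{proof}
The two graphs agree on $[N]$. Adding a vertex $j>N$ to the graph on $[j-1]$
changes $\kappa$ by $1-\nu_j$, where $\nu_j$ is the number of components it meets.
It suffices to show, for both graphs, that
\begin{equation}\label{eq:meets}
 \E\nu_j=\rho+t(1-\rho)+O(\bar t^{\,2}\gamma).
\end{equation}
For $G^{(N)}$ this follows from Lemma~\ref{lem:good} and (G3).

For $G^{(d)}$, put $n=\lfloor2d\sqrt\theta\rfloor\ge m$ and $V=[d-n]$. In the graph
induced on $V$, let $\nu'$ count the components met by $j$. Let $\nu''$ count the
neighbours of $j$ in large components of that graph other than the largest. Apply
Lemma~\ref{lem:expansion} with $B=[d]\setminus V$, $W=\{j\}$ and $h=1$, noting that
$\eps_n\le\gamma$. Together with Lemma~\ref{lem:good}, it shows that $\nu'$
satisfies \eqref{eq:meets} and that $\E\nu''\le C\bar t\gamma$.

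Clearly $\nu_j$ is at most $\nu'$ plus the number of neighbours of $j$ outside
$V$, whose mean is $O(\bar tn/d)$. Call a neighbour of $j$ in $V$ \emph{damaged}
if its component in $V$ is not large and is smaller than its component in $[j-1]$.
Then $\nu'$ is at most $\nu_j+\nu''$ plus the number of damaged neighbours. By
exchangeability we may take $V$ to be a uniform subset of $[j-1]$ of size $d-n$,
independent of the graph. For each neighbour, fix a connected set in $[j-1]$
containing it, which either has $J$ vertices or is its entire, smaller, component.
Damage requires this set to leave $V$, which has probability at most
$CJn/d\le C\gamma$. This proves \eqref{eq:meets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Sum Lemma~\ref{lem:step} over $j\le N$ and add Lemma~\ref{lem:last}. By
\eqref{eq:two}, the main terms are
\[
 -\binom N2(1-\rho^2)\,\E Y_{12}+3\binom N3\rho^2(1-\rho)\,\E Y_{12}Y_{13}
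 =d\chi\,\Xi_L(t)+O\bigl(\bar t^{\,2}(d\theta^{3/2}+m\theta)\bigr).
\]
Using $L^2\le d\theta$, we have $m\gamma\le2d\theta^{41/40}$ and
\[
 \sum_{n>m}\eps_n^3\le C(d\theta^{3/2}+L^3m^{-1/2})\le Cd\theta^{81/80},\qquad
 \sum_{n>m}\eps_n^2\le d\theta+L^2\log\frac d{L^2}\le Cd\theta\log\frac1\theta .
\]
Since $\gamma^{1/2}=\theta^{1/40}$, all errors are $O(\bar t^{\,3}d\theta^{81/80})$.
\end{proof}

\section{Expected MST weights}\label{sec:weights}
The connectivity argument of \cite{Vecer} uses the bound on the spectrum. The next
lemma replaces it.

\begin{lemma}[Connectivity]\label{lem:tail}
For every integer $q\ge1$ there are $\theta_q,C_q>0$ such that, if
$\theta\le\theta_q$ and $1\le t<d$,
\[
 \frac{\E\kappa_d(t)-1}d\le\Prob(1\not\leftrightarrow2\text{ in }\mathcal G(t))\le C_qt^{-q}.
\]
The same bounds hold in the iid model.
\end{lemma}
\begin{proof}
The first inequality holds because $\kappa_d-1$ is at most the number of vertices
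not connected to vertex $1$. Put $d_1=\lfloor d/4\rfloor$. For
$d_1<j\le2d_1+2$ let $B=\{j,\dots,d\}$, so that $n\ge d/3$ and
$\eps_n\le2\sqrt\theta$. For $V\subset[d_1]$ with $|V|\ge d/20$, let $\nu(t)$ be
the conditional probability, given $\F_B$, that $j$ has no neighbour in $V$. We
claim that there are $t_0=t_0(q)$ and an event $\Omega_j\in\F_B$, with
$\Prob(\Omega_j^c)\le C_qd^{-q-1}$, on which
\begin{equation}\label{eq:void}
 \nu(t)\le\tfrac1{100}(t_0/t)^q\qquad\text{for all such }V\text{ and all }t_0\le t<d .
\end{equation}
In the iid model this is immediate.

Put $r=q+1$. For a large constant $K_r$, let $\Delta$ be the average of
$\min(e^{K_r\delta_S},d^{1/10})-1$ over $S\subset[d_1]$ with $|S|=2r$. By
\eqref{eq:gram}, $\E\Delta\le C_r\sqrt\theta$. With probability $1-O(d^{-q-1})$,
moreover, no $S$ reaches the cutoff $d^{1/10}$. Singular values are Lipschitz, so
each term is a $C_rLd^{1/10}n^{-1/2}$-Lipschitz function of $H_{SB}$ in the
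Hilbert--Schmidt norm. Averaging over $S$ gains a factor $C_rd^{-1/2}$, and $H$ is
a $2d$-Lipschitz function of $U$. Hence $\Delta$ is $C_rLd^{1/10}$-Lipschitz in
$U$. A $\Lambda$-Lipschitz function on $U(d)$ exceeds its mean by $y$ with
probability at most $\exp(-(d-2)y^2/(24\Lambda^2))$
\cite[Theorem~5.17]{Meckes}. Let $\Omega_j$ be the event that $\Delta\le\omega$
and no $S$ reaches the cutoff. For any fixed $\omega>0$, it has the required
probability once $\theta$ is small.

On $\Omega_j$, at $t=1/2$ and at $t=t_0$, \eqref{eq:signed-pointwise} gives
\[
 \sum_{1\le|F|\le2r}|\E[Y_F\mid\F_B]|\le C_{r,t_0}\,\omega,
\]
where $F$ ranges over sets of edges from $j$ to $V$. The function
$(\sum_{i\in V}Y_{ij})^{2r}$ has multilinear degree at most $2r$, with derivatives
at $\mathbf p$ bounded by $C_{r,t_0}$. If $\omega$ is small in terms of $r$ and
$t_0$, its conditional mean at $t_0$ is therefore at most $C_rt_0^r$, as for a
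binomial variable. Markov's inequality gives $\nu(t_0)\le C_rt_0^{-r}$, and a
union bound gives $\nu(1/2)\ge1/2$. Choose $t_0$ so large that
$C_rt_0^{-r}\le\frac1{100}(2t_0)^{-q}$.

Given $\F_B$, the vector $(H_{ij})_{i\in V}$ is a linear image of $|V|<n$
coordinates of a uniform unit vector in $\mathbb C^n$. These coordinates have a
log-concave density, proportional to $(1-|z|^2)_+^{n-|V|-1}$. By Pr\'ekopa's
theorem \cite{Prekopa}, the measure of a dilated convex set is log-concave in the
dilation factor. Thus $\log\nu$ is concave in $\sqrt\ell$. Since $\sqrt\ell$ is
concave in $\log t$, extrapolation from $1/2$ and $t_0$ gives
\[
 \nu(t)\le\nu(t_0)\bigl(2\nu(t_0)\bigr)^{\log(t/t_0)/\log(2t_0)},\qquad t\ge t_0 .
\]
This proves \eqref{eq:void}.

Fix a split of $[d_1]$ into two parts of size at least $d_1/4$. By successive
conditioning, the probability that all $\Omega_j$ hold and no $j\in(d_1,2d_1]$
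meets both parts at time $t_0$ is at most $50^{-d_1}$. There are at most $2^{d_1}$
splits. So, except with probability $C_qd^{-q}$, some component of the graph on
$[2d_1]$ contains at least half of $[d_1]$. By \eqref{eq:void}, the vertices
$2d_1+1$ and $2d_1+2$ both meet it at time $t$, except with further probability
$C_qt^{-q}$. Exchangeability finishes the proof.
\end{proof}

For $s=1$, the next estimate is contained in \cite{CFIJS}, whose treatment of tree
components we follow.

\begin{lemma}\label{lem:iid}
Uniformly for $0<s\le s_0$, one has
$|\mathcal C_d^{\iid}(s)-\mathcal C(s)|\le C_{s_0}L/d$.
\end{lemma}
\begin{proof}
Let $T_k(t)$ count the tree components of size $k$ in $G(d,p)$, and put
$n_k=kd-k(k+3)/2+1$. Then $\E T_k=\binom dkk^{k-2}p^{k-1}(1-p)^{n_k}$. A beta
integral gives
\[
 \frac sd\int_0^d\E T_k\,t^{s-1}dt=r_k\,\frac{s\,\Gamma(k+s-1)}{k!\,k^{s+1}},\qquad
 r_k=e^{O_{s_0}(k/d)}\Bigl(1-\frac k{2d}\Bigr)^{-k}\prod_{i<k}\Bigl(1-\frac id\Bigr)
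\]
for $k\le d$; put $r_k=0$ for $k>d$. The factors multiplying $r_k$ are
$O_{s_0}(k^{-3})$ and sum to $\mathcal C(s)$. Concavity of the logarithm gives
$r_k\le C_{s_0}$, and expanding it gives
$|r_k-1|\le C_{s_0}\min(1,k/d+k^3/d^2)$. Tree components therefore contribute
$\mathcal C(s)+O_{s_0}(1/d)$ to \eqref{eq:kruskal}.

Let $K(t)$ count the other components, and let $t_1$ be a large constant. Each
such component requires an earlier edge that closed a cycle in a tree component.
So, for $t\le t_1$,
\[
 \E K(t)\le\sum_{k\le d}\frac{k^2}d\int_0^d\E T_k(u)\,du\le CL .
\]
For $t\ge t_1$, the expected number of such components of size at most $d/2$ is at
most $\sum_{k\ge3}(ete^{-t/2})^k\le Ce^{-t}$. Also $K=0$ forces fewer than $d$
edges, which has probability at most $e^{-ctd}$. Hence $|\E K-1|\le Ce^{-ct}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
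Put $t_*=\theta^{-1/(400(s_0+3))}$, and subtract the two versions of
\eqref{eq:kruskal}. On $[d^{-2},t_*]$, Theorem~\ref{thm:components} leaves an error
of at most $Ct_*^{s_0+3}\theta^{81/80}=C\theta^{1.01}$. For $t<d^{-2}$, the mean
number of edges is at most $C/d$ in both models, so the normalized counts differ
by $O(d^{-2})=O(\theta^2)$. Here we use $s\int_0^1t^{s-1}dt=1$ for uniformity in
$s$. For $t>t_*$, Lemma~\ref{lem:tail} with $q$ large in terms of $s_0$ gives a
contribution $O_{s_0}(\theta^2)$. The integral of $\chi\Xi_L$ over these two outer
ranges is also $O_{s_0}(\theta^2)$. This proves \eqref{eq:main1}.

Formula \eqref{eq:B} follows from $1-\rho^2=-2c'$ by integration by parts. Since
$\mathcal B_L(s)=\mathcal B(s)L^2+O_{s_0}(L)$, Lemma~\ref{lem:iid} gives
\eqref{eq:main2}. Finally, substitute $y=t\rho$, so that $1-\rho=e^{-y}$ and
$t=y/(1-e^{-y})$. Then
\begin{equation}\label{eq:integrals}
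\begin{aligned}
 \int_0^\infty t^2\rho^2(1-\rho)\,dt&=\int_0^\infty\frac{y^3-2y^2}{e^y-1}\,dy
   =6\zeta(4)-4\zeta(3),\\
 \int_0^\infty t\rho^2(1-\rho)\,dt&=\int_0^\infty y^2e^{-y}
   \Bigl(\frac1y-\frac1{e^y-1}\Bigr)dy=3-2\zeta(3).
\end{aligned}
\end{equation}
The first identity gives the value of $\mathcal B(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reciprocal}]
The analogue of \eqref{eq:kruskal} expresses $\mathcal M_d$ as the integral of
$(\E\kappa_d(t)-1)/d$ against $\frac12\sqrt L\,\ell^{-3/2}dt/t$. This measure has
mass $\sqrt2$ on $(0,\sqrt d)$. On that interval we repeat the preceding proof,
with $t_*=\theta^{-1/2000}$. Up to $O(\theta^{1.01})$, the difference between the
models is $\chi$ times
\[
 \frac{\sqrt L}2\int_0^{\sqrt d}\Xi_L(t)\ell^{-3/2}\frac{dt}t
 =\frac L2\int_0^\infty\Bigl[\frac t2\rho^2(1-\rho)-\frac{1-\rho^2}4\Bigr]dt+O(1)
 =\frac{1-\zeta(3)}2L+O(1),
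\]
by \eqref{eq:integrals}. The range $t>\sqrt d$ contributes only when
$\mathcal G(\sqrt d)$ is disconnected, which has probability $O(d^{-9})$ by
Lemma~\ref{lem:tail}. The inverse-moment estimate of \cite[Lemma~7]{Vecer}, valid
for every nonconstant spectrum, gives $\E(1+E_*)^{-3/4}\le C$. Hence
$\E X_{12}^{-3/4}\le C$, and the same is true in the iid model. Bounding the MST
by a star and using H\"older's inequality, we find that this range contributes
$O(\sqrt L\,d^{-3})$.
\end{proof}

\section{Necessity of the spectral condition}\label{sec:necessity}
Put $b_k=La_k^2$, so that $\sum b_k=L$ and $\sum b_k^2=\theta$. Let
$\beta=\diag(\sqrt{b_k})$, and let $\mu$ be the standard complex Gaussian measure
on $\mathbb C^d$. Define
\[
 w(g)=\exp(g^*\beta^2g-L),\qquad
 \W(g,g')=e^{-L}\sum_{h\ge0}\frac{|g^*\beta g'|^{2h}}{(h!)^2}.
\]
The kernel $\W$ is positive semidefinite, and $\int\W(g,g')\,\mu(dg')=w(g)$. Under
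$\mu$, the variable $\log w$ has mean zero and variance $\theta$. For
$\alpha\max b_k<1$,
\[
 \psi(\alpha):=\log\E w^\alpha=\sum_k[-\alpha b_k-\log(1-\alpha b_k)].
\]
For any symmetric kernel $\mathcal K\ge0$ with marginal $w$, put
\[
 c_k^{\mathcal K}(t)=\frac{t^{k-1}}{k!}\sum_T\int\prod_{uv\in T}\mathcal K(g_u,g_v)
 \prod_{v\le k}e^{-tw(g_v)}\,d\mu^{\otimes k},\qquad
 c^{\mathcal K}=\sum_kc_k^{\mathcal K},
\]
where $T$ ranges over trees on $[k]$. Then $kc_k^{\mathcal K}$ is the probability
that the Poisson branching process with kernel $t\mathcal K$ has $k$ individuals.
In particular $\sum_{k>k_0}c_k^{\mathcal K}\le1/k_0$.

\begin{lemma}[Small components]\label{lem:local}
Suppose that $\theta$ stays bounded as $d\to\infty$. For fixed $t$ and $k_0$,
\[
 \E\kappa_d(t)/d\ge\sum_{k\le k_0}c_k^{\W}(t)-o(1).
\]
\end{lemma}
\begin{proof}
Fix a tree $T$ on $S=[k]$. We show that $T$ is a component with probability at
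least $p^{k-1}$ times its integral in $c_k^{\W}$, up to $o(p^{k-1})$. Label $T$ so
that each $v\ge2$ has a parent $\pi(v)<v$, and put $B=[d]\setminus S$.

\emph{External edges.} Suppose that $\|E_S\|\le1/4$ and that the $LE_v$ are
bounded. Consider $f$ columns of $H_{SB}$, with $f$ fixed. Outside a set of
probability $o(d^{-f})$, \eqref{eq:density} shows that their conditional density is
$1+o(1)$ times that of independent Gaussian columns with covariance $\Id+E_S$.
Such a column has two entries above the threshold with probability
$O(Le^{-8\ell/5})=o(1/d)$. Thus the number of vertices of $B$ adjacent to $S$ has
factorial moments $(t\sum_ve^{LE_v})^f+o(1)$. It is zero with conditional
probability $\exp(-t\sum_ve^{LE_v})+o(1)$.

\emph{Internal edges.} Generate the first $k$ columns of $U$ from independent
$g_1,\dots,g_k\sim\mu$ by the Gram--Schmidt procedure. Outside an event of
probability $O(d^{-k})$, all $|g_u^*g_v/d-\mathbf 1_{u=v}|$ are at most
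$d^{-1/3}$, and all $|g_u^*Ag_v|$ and $|g_u^*A^2g_v|$ are at most $L^2$. Then
\[
 H_{uv}=g_u^*Ag_v+O(d^{-1/4}),\qquad (\Id+E_S)_{uv}=g_u^*A^2g_v+O(d^{-1/4}).
\]
So it suffices to require $|g_{\pi(v)}^*Ag_v|^2>\ell'=\ell+d^{-1/5}$ on the edges
of $T$. Put $\sigma_v^2=g_{\pi(v)}^*A^2g_{\pi(v)}$. Given the earlier vectors, the
requirement at $v$ has probability $e^{-\ell'/\sigma_v^2}$. Conditionally on it,
\[
 g_v=\xi_v+\sigma_v^{-2}(z_v-g_{\pi(v)}^*A\xi_v)Ag_{\pi(v)} .
\]
Here $\xi_v\sim\mu$, and $z_v$ has a uniform phase $\varphi_v$ and squared modulus
$\ell'+\sigma_v^2\mathsf e_v$. The $\xi_v$, the $\varphi_v$ and the mean-one
exponentials $\mathsf e_v$ are independent, and $g_1=\xi_1$. We work under this
sequentially conditioned law, with the weight $\prod_{v \ge 2}e^{-\ell'/\sigma_v^2}$.

Put $\tilde\beta=\sqrt LA$. We claim, by induction on $v$, that
\begin{equation}\label{eq:chain}
 g_v=\xi_v+(1+o_{\Prob}(1))e^{i\varphi_v}\tilde\beta g_{\pi(v)},\qquad
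 \log w(g_v)=O_{\Prob}(1).
\end{equation}
The bound on $\log w(g_{\pi(v)})$ gives $\sigma_v^2=1+O_{\Prob}(1/L)$, and hence the
first relation. Consequently $g_v$ is $\xi_v$ plus a combination, with tight scalar
coefficients, of the vectors $\tilde\beta^h\xi_u$, where $u$ is the $h$th ancestor
of $v$. Since $\theta$ is bounded, the forms $\xi_u^*\tilde\beta^h\xi_{u'}$ have
the following sizes:
\[
\begin{array}{llll}
 u\ne u': & O_{\Prob}(\sqrt L)\ \ (h=1), & O_{\Prob}(1)\ \ (h\ge2);&\\[2pt]
 u=u': & L+O_{\Prob}(1)\ \ (h=2), & O_{\Prob}(\sqrt L)\ \ (h=3), & O_{\Prob}(1)\ \ (h\ge4).
\end{array}
\]
In $g_v^*\tilde\beta^2g_v$, every term except $\xi_v^*\tilde\beta^2\xi_v$ is
therefore $O_{\Prob}(1)$. This completes the induction. It also shows that removing
the factors $1+o_{\Prob}(1)$ from \eqref{eq:chain} changes each $\log w(g_v)$ by
$o_{\Prob}(1)$. The same table gives $g_u^*A^2g_v=o_{\Prob}(1)$ for $u\ne v$, and
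$g_u^*Ag_v=O_{\Prob}(1)$ for distinct nonadjacent $u,v$. So, with probability
tending to one, there is no further internal edge and the external estimate
applies.

Finally, $e^{-\ell'/\sigma_v^2}=(1+o_{\Prob}(1))\,p\,w(g_{\pi(v)})$. The probability
that $T$ is a component is thus at least
\[
 p^{k-1}\Bigl(\E\prod_{v\ge2}w(g_{\pi(v)})\prod_ve^{-tw(g_v)}-o(1)\Bigr),
\]
where now $g_v=\xi_v+e^{i\varphi_v}\tilde\beta g_{\pi(v)}$; the integrand is a
bounded continuous function of the $\log w(g_v)$. Multiplying the vectors of odd
depth by a diagonal sign matrix replaces $\tilde\beta$ by $\beta$ and preserves
$w$. The transition density is then $\W(g,g')/w(g)$ with respect to $\mu$, which
gives the required integral. Sum over trees and vertex sets.
\end{proof}

\begin{lemma}[Comparison with rank one]\label{lem:psd}
Suppose that $\max b_k<1$. Put $\bar w=\E w$ and
$\W_0(g,g')=w(g)w(g')/\bar w$. Then $c^{\W}(t)\ge c^{\W_0}(t)$ for all $t>0$.
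\end{lemma}
\begin{proof}
Let $\mathcal K$ be an integrable kernel. Take $n$ vertices with independent types
$g_i\sim\mu$, and join $i,j$ by a Poisson number of edges with mean
$t\mathcal K(g_i,g_j)/n$. The fraction of vertices in components of size $k$
converges to the corresponding branching probability \cite[Theorem~9.1]{BJR}.
Hence $\E\kappa/n\to c^{\mathcal K}(t)$. By coupling, this limit is $t$-Lipschitz
in $\mathcal K\in L^1$.

The kernel $\Delta=\W-\W_0$ has zero marginals, and it is positive semidefinite by
the Cauchy--Schwarz inequality for $\W$. Averaging over a finite partition
preserves both properties, so we may assume that the kernels are step functions.
Along $\W_0+\lambda\Delta$, $0\le\lambda\le1$,
\[
 \frac{d}{d\lambda}\E\kappa
 =-\frac t{2n}\E\sum_{i,j}\Delta(g_i,g_j)\mathbf 1\{i\not\leftrightarrow j\}
 =\frac t{2n}\E\sum_{K}\sum_{i,j\in K}\Delta(g_i,g_j)-\frac t2\E\Delta(g_1,g_1),
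\]
where $K$ ranges over components. The first term on the right is nonnegative, and
the second does not depend on $n$. Integrate in $\lambda$, divide by $n$, and let
$n\to\infty$.
\end{proof}

Let $w_1,w_2,\dots$ be independent copies of $w$. Cayley's formula
$\sum_T\prod w_v^{\deg v}=\prod w_v\,(\sum w_v)^{k-2}$ gives
\begin{equation}\label{eq:Jk}
 \mathcal J_k:=\int_0^\infty c_k^{\W_0}\,dt
 =\frac{\bar w^{1-k}}k\,\E\frac{w_1\cdots w_k}{(w_1+\dots+w_k)^2},\qquad
 \int_0^\infty t\,c_k^{\W_0}\,dt\le\E w^{-2}\le e^{2\theta}.
\end{equation}

\begin{lemma}\label{lem:inequality}
There is an absolute $c>0$ such that, if $\max b_k<1$, then for every $k_1\ge1$,
\[
 \sum_{k\le k_1}\mathcal J_k\ge\zeta(3)+c\theta-k_1^{-2}.
\]
\end{lemma}
\begin{proof}
We have $\mathcal J_1=e^{\psi(-1)}$ and $\bar w=e^{\psi(1)}$. Put $x_v=\log w_v$,
and let $\bar x$ be the average of $x_1,\dots,x_k$. Since $\E x_v=0$, two
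applications of Jensen's inequality give
\[
 \log\E\frac{k^2\prod w_v}{(\sum w_v)^2}\ge-2\log\E e^{x_1-\bar x}
 =-2[\psi(1-1/k)+(k-1)\psi(-1/k)]\ge-2(1-1/k)\psi(1).
\]
The last step uses $\psi(\alpha)\le\alpha^2\psi(1)$ for $|\alpha|\le1$. For $k=2$
the random variable on the left is
$\cosh^{-2}((x_1-x_2)/2)\ge e^{-(x_1-x_2)^2/4}$, so its mean is at least
$e^{-\theta/2}$. Hence $\mathcal J_k\ge k^{-3}e^{-u_k}$, where
\[
 u_2=\psi(1)+\theta/2,\qquad u_k=(k+1-2/k)\psi(1)\quad(k\ge3).
\]
Put $Z=\zeta(3)-1=0.20205\ldots$. Then
\[
 \sum_{k\ge2}k^{-3}u_k=\Bigl(\zeta(2)+\zeta(3)-2\zeta(4)-\frac18\Bigr)\psi(1)
 +\frac\theta{16}\le Z\,(2.76\,\psi(1)+0.31\,\theta).
\]
By convexity,
\[
 \sum_{k\le k_1}\mathcal J_k+k_1^{-2}\ge e^{\psi(-1)}+Ze^{-2.76\psi(1)-0.31\theta}.
\]
Both exponents are sums over the $b_k$. On $[0,\infty)$, the function $e^y-1$ is
superadditive and $1-e^{-y}$ is subadditive. The right side is therefore at least
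$\zeta(3)+\sum_kf(b_k)$, where
\[
 f(b)=\frac{e^b}{1+b}-1-Z\bigl(1-e^{-2.76x(b)-0.31b^2}\bigr),\qquad
 x(b)=-b-\log(1-b).
\]
We have $f(0)=0$ and $f'(b)=be^b(1+b)^{-2}(1-R(b))$, with
\[
 R(b)=Z(1+b)^2(3.38-0.62b)\,e^{-1.76x(b)-0.31b^2}.
\]
Use $\log(3.38Z)\le-0.381$, $\log(1+b)\le b-b^2/2+b^3/3$ and
$x(b)\ge b^2/2+b^3/3+b^4/4$. For $0\le b<1$ they give
\begin{align*}
 \log R(b)&\le-0.381+(1.817b-2.19b^2)+(0.08b^3-0.44b^4)\\
 &\le-0.381+0.3769+0.0001<0 .
\end{align*}
Thus $f(b)\ge cb^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (a). For fixed $t$, apply Lemma~\ref{lem:first} to $|\kappa-dc(t)|$. Since
$\kappa_d^{\iid}(t)/d\to c(t)$ in $L^1$, the same holds for $\kappa_d(t)/d$.
Lemma~\ref{lem:tail} permits dominated convergence in \eqref{eq:kruskal}, which
proves (b). Clearly (b) implies (c), and \eqref{eq:lower} shows that (c) implies
(a). To prove \eqref{eq:lower}, we may pass to a subsequence on which one of the
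following three cases holds.

\emph{Case 1: $\theta\to\infty$.} Orienting the MST towards a root gives
$\mathcal C_d(1)\ge(d-1)\E\exp(-\max_jX_{1j})$. We have
$\max_jX_{1j}=(1+E_*)M$, where $M$ is $d-1$ times the largest coordinate of an
independent Dirichlet vector. A union bound gives $\Prob(M\le L+2)\ge1/2$. Since
$d\eta\to\infty$, the moments in Lemma~\ref{lem:row} and the Paley--Zygmund
inequality give $\Prob(E_*\le-c\sqrt\eta)\ge c$. Hence
$\mathcal C_d(1)\ge ce^{c\sqrt\theta}\to\infty$.

\emph{Case 2: $\theta$ is bounded and $\max b_k\ge0.9$.} Integrate
Lemma~\ref{lem:local}, with $k_0=1$, over $0<t<t_1$. This gives
$\mathcal C_d(1)\ge\E w^{-1}-e^{2\theta}/t_1-o(1)$. Here
$\E w^{-1}\ge e^{0.9}/1.9>\zeta(3)+0.09$, and $t_1$ is arbitrary.

\emph{Case 3: $\theta$ is bounded and $\max b_k<0.9$.} Lemmas~\ref{lem:local}
and~\ref{lem:psd}, together with \eqref{eq:Jk}, give
\[
 \mathcal C_d(1)\ge\int_0^{t_1}c^{\W_0}(t)\,dt-\frac{t_1}{k_0}-o(1)
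 \ge\sum_{k\le k_1}\mathcal J_k-\frac{k_1e^{2\theta}}{t_1}-\frac{t_1}{k_0}-o(1).
\]
Apply Lemma~\ref{lem:inequality}, and let $d$, $k_0$, $t_1$ and $k_1$ tend to
infinity in this order.
\end{proof}

\section{Further questions}
When $\theta$ has a positive finite limit, we have proved only a lower bound on
$\mathcal C_d(1)$. We expect its difference from $\int_0^\infty c^{\W}(t)\,dt$ to
tend to zero. We also make no claim that (a) is necessary for convergence at a
single exponent $s\ne1$. By \eqref{eq:B} and \eqref{eq:integrals},
$\mathcal B(s)/s\to1-\zeta(3)<0$ as $s\downarrow0$, so $\mathcal B$ has a zero in
$(0,1)$.

The exponent $1.01$ in the remainder has not been optimized. Real orthogonal
conjugation is not treated here. Neither is the analogue of Janson's central limit
theorem \cite{Janson}, which would need a version of Lemma~\ref{lem:expansion} for
several thresholds at once.

\end{document}
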